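# Risk underestimation in high-dimensional quadratic programs with elliptical data: a proof by monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider quadratic programs with linear constraints, such as the Markowitz problem, whose parameters are estimated from $n$ elliptically distributed observations in dimension $p$, with $p/n\to\rho\in(0,1)$. El Karoui (2010) found the limits of the quadratic forms in the sample mean and the inverse sample covariance matrix that govern these programs. He deduced that the optimal risk is underestimated, and least so for Gaussian data.

We give a short, self-contained proof of these results. The covariance matrix is handled by one inequality between expectations, obtained by deleting first a row and then a column of the data matrix. The mean is handled by flipping the signs of the observations. We need no limit theorem for spectra, no bound on the smallest eigenvalue, no regularization and no variance estimate for the inverse covariance matrix. The moment conditions on the elliptical radii turn out to be unnecessary for the limits.

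## 1. Introduction

When the parameters of an optimization problem are estimated, one would like to know how far the computed optimum is from the true one. A standard example is the problem of Markowitz (1952). Given the mean $\mu$ and covariance $\Sigma$ of the returns of $p$ assets, an investor looks for weights $w$ that sum to one, achieve a prescribed mean return $w'\mu$, and minimize the risk $w'\Sigma w$. In practice $\mu$ and $\Sigma$ are replaced by the sample mean $\hat\mu$ and the sample covariance matrix $\hat\Sigma$. If $p$ is comparable to the sample size $n$, the resulting minimum is too small.

For Gaussian data the effect can be computed exactly [see Kan and Smith (2008)]. El Karoui (2010), hereafter EK, treated elliptical data, for which $\hat\mu$ and $\hat\Sigma$ are dependent. His main result, Theorem 4.6 together with Theorem 4.1, gives the limits of
$$v'\hat\Sigma^{-1}v,\qquad \hat\mu'\hat\Sigma^{-1}v,\qquad \hat\mu'\hat\Sigma^{-1}\hat\mu$$
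for deterministic $v$. Risk underestimation (his Theorem 5.1) follows. For the first form, he combines moment computations for Haar eigenvectors, a tail bound for the smallest eigenvalue, and the equation of Marčenko and Pastur (1967). For the other two, he uses rank-one expansions, the Efron–Stein inequality and a regularization.

Let us recall the other approaches known to us. El Karoui and Kösters (2011) study regularized inverses for more general data, by martingale bounds and the Lindeberg method. Dereziński, Liang, Liao and Mahoney (2020) obtain the same fixed point equation for the expected projection of a random sketch, using the Hanson–Wright inequality under a stable rank condition. The most direct route is the leave-one-out method [see Bai and Silverstein (2010), and El Karoui et al. (2013) for the deletion of both rows and columns]. It shows that each leave-one-out quadratic form is close to a trace, and that this trace changes little when an observation is restored. Both steps need control of the small eigenvalues, through a tail bound, an inverse moment or a ridge term.

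Our proof omits both steps. We use only the fact that deleting an observation makes the inverse *larger*. This gives two inequalities between expectations, and their combination bounds the mean of a nonnegative variable that vanishes only at the root of the fixed point equation (Lemma 3.2). Concentration and the value of the limit thus come from the same line.

Several ingredients are borrowed. The formulas for leverages and Schur complements are classical. The closest argument we know is that of Mourtada (2022), who derives a one-sided bound for least squares from the mean leverage and Jensen's inequality, and notes that near equality forces the leverages to concentrate. Our last step is the sign observation behind Chebyshev's association inequality. The treatment of the mean uses the random-sign representation of Hotelling's statistic due to Efron (1969) and Eaton and Efron (1970); see also Pinelis (1994). EK uses this symmetry to compute expectations, and we use it for the variances as well. What we have not found elsewhere is Lemma 3.2 and the resulting proof.

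Section 2 sets up the programs and recalls the Gaussian case. Section 3 proves the main theorem, Theorem 3.4. Section 4 applies it to the efficient frontier and the optimal weights.

## 2. Equality-constrained programs and their plug-in versions

Let $B$ be a positive definite $p\times p$ matrix, $V$ a $p\times k$ matrix of rank $k$, and $U\in\mathbb R^k\setminus\{0\}$. Then
$$\min\{w'Bw:\ V'w=U\}=U'(V'B^{-1}V)^{-1}U, \tag{1}$$
and the minimizer is $w_0=B^{-1}V(V'B^{-1}V)^{-1}U$. Indeed, $w_0$ is feasible, and $h'Bw_0=0$ whenever $V'h=0$.

In the population problem, $B=\Sigma$, the number $k$ is fixed, and $V$ is deterministic with last column $\mu$. The plug-in problem uses
$$\hat\Sigma=\frac1{n-1}\sum_{i=1}^n(X_i-\hat\mu)(X_i-\hat\mu)',\qquad \hat V=V+\hat m e_k',\qquad \hat m=\hat\mu-\mu,$$
where $e_k$ is the last canonical basis vector of $\mathbb R^k$. We write $f_{\rm theo},f_{\rm emp}$ for the two minima and $w_{\rm theo},w_{\rm emp}$ for the minimizers. By (1), we must compare
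$$M=V'\Sigma^{-1}V\qquad\text{and}\qquad \hat M=\hat V'\hat\Sigma^{-1}\hat V .$$

For Gaussian data the answer is exact (EK, Theorem 3.1). We include the usual regression argument for completeness; it is not used later.

**Proposition 2.1.** *Let the $X_i$ be i.i.d. $\mathcal N(\mu,\Sigma)$ with $p<n$, and let $\hat V$ be any function of $\hat\mu$ of rank $k$. Then $f_{\rm emp}$ is the product of $U'(\hat V'\Sigma^{-1}\hat V)^{-1}U$ and an independent $\chi^2_{n-1-p+k}/(n-1)$ variable.*

*Proof.* By a change of variables, take $\Sigma=\mathrm{Id}$. Then $(n-1)\hat\Sigma=Z'Z$, where $Z$ is an $(n-1)\times p$ standard Gaussian matrix independent of $\hat\mu$. Given $\hat\mu$, the feasible set is $w_0+H$, with $w_0\perp H$, $\dim H=p-k$ and $\|w_0\|^2=U'(\hat V'\hat V)^{-1}U$. So $(n-1)f_{\rm emp}$ is the squared distance from $Zw_0\sim\mathcal N(0,\|w_0\|^2\mathrm{Id})$ to the independent $(p-k)$-dimensional subspace $ZH$. ∎

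## 3. Quadratic forms when the data is elliptical

From now on,
$$X_i=\mu+\lambda_i\Sigma^{1/2}Y_i,\qquad 1\le i\le n,$$
where $\Sigma$ is positive definite, the $Y_i$ are i.i.d. $\mathcal N(0,\mathrm{Id}_p)$, and $(\lambda_i)$ is independent of $(Y_i)$. The $\lambda_i$ may depend on one another. We call $\tau_i=\lambda_i^2$ the weights and $G_n$ their empirical distribution. All deterministic vectors and matrices may depend on $n$.

**Assumption A.** *We have $\rho_n=p/n\to\rho\in(0,1)$, and $G_n$ converges weakly in probability to a deterministic law $G$ with $G((0,\infty))>\rho$.*

This is weaker than the hypotheses of EK's Theorems 4.1 and 4.6. His Assumption-BB implies that, for some $C_0,\varepsilon_0>0$, more than $p/(1-\varepsilon_0)$ weights exceed $C_0$ with probability tending to one. The portmanteau theorem then gives $G([C_0,\infty))\ge\rho/(1-\varepsilon_0)>\rho$. We do not need his moment conditions (Assumption-BL), and we allow zero weights.

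The function $\Phi(x)=\int \tau/(\tau+x)\,dG(\tau)$ is continuous on $(0,\infty)$ and decreases strictly from $G((0,\infty))$ to $0$. So $\Phi(r)=\rho$ for a unique $r>0$. Equivalently, $\mathfrak s=1/(\rho r)$ is the unique positive solution of
$$\int\frac{dG(\tau)}{1+\rho\tau\mathfrak s}=1-\rho. \tag{2}$$

Let $Y$ be the $n\times p$ matrix with rows $Y_i'$, and put
$$\Lambda=\operatorname{diag}(\lambda_i),\qquad W=\Lambda Y,\qquad A=W'W=\sum_{i=1}^n\tau_iY_iY_i',\qquad P=WA^{-1}W'.$$
Thus $P$ is the orthogonal projection onto the column space of $W$. Under Assumption A, more than $p$ weights are positive with probability tending to one. We work on this event, where $A$ is almost surely invertible and remains so after one term is deleted.

### 3.1. On the forms $v'A^{-1}v$

**Theorem 3.1.** *Under Assumption A, $n\,v'A^{-1}v\to\mathfrak s$ in probability for any deterministic unit vectors $v$.*

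It is convenient to randomize the direction. Let $g\sim\mathcal N(0,\mathrm{Id}_p)$ be independent of everything else, and define
$$R=\frac1{g'A^{-1}g}=\min\{w'Aw:\ g'w=1\},\qquad D=\frac1{(A^{-1})_{pp}}.$$
The law of $A$ is invariant under rotations, so $v'A^{-1}v$ has the law of $1/D$ for every unit vector $v$. Conditioning on $g$, we get
$$(R,g)\overset{\mathcal L}{=}(D/\|g\|^2,\,g). \tag{3}$$
The next lemma is the heart of the proof. It holds for fixed $n$ and $p$.

**Lemma 3.2.** *Suppose that the $\lambda_i$ are deterministic, that $p\ge3$, and that more than $p$ weights are positive. Let $\phi(x)=\sum_i\tau_i/(\tau_i+x)$, let $u>0$ solve $\phi(u)=p$, and let $\tau_{\max}=\max_i\tau_i$. Then*
$$\mathbf E\big[(R-u)\,(p-\phi(R))\big]\le\Big(1+\frac{2n}{p-2}\Big)\tau_{\max}. \tag{4}$$

Since $\phi$ is decreasing, the variable inside the expectation is nonnegative. It is of order at least $n$ when $R$ is away from $u$, while the right-hand side is of order $\tau_{\max}$.

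*Proof.* • *Deleting a row.* Let $A_i=A-\tau_iY_iY_i'$ and $q_i=Y_i'A_i^{-1}Y_i$. The Sherman–Morrison formula gives $P_{ii}=\tau_iq_i/(1+\tau_iq_i)$, an increasing function of $q_i$. Since $Y_i$ is independent of $A_i$, the variable $q_i$ has the law of $g'A_i^{-1}g$. Since $A_i\preceq A$, we have $g'A_i^{-1}g\ge1/R$. Therefore
$$\mathbf E P_{ii}\ge\mathbf E\frac{\tau_i}{\tau_i+R},\qquad\text{and so}\qquad \tau_i\,\mathbf E(1-P_{ii})\le\mathbf E\frac{R\,\tau_i}{\tau_i+R}.$$
Summing over $i$ and using $\operatorname{tr}P=p$, we obtain
$$\mathbf E\phi(R)\le p,\qquad \mathbf E\operatorname{tr}\big[\Lambda^2(\mathrm{Id}-P)\big]\le\mathbf E[R\phi(R)]. \tag{5}$$

• *Deleting a column.* Let $y$ be the last column of $Y$, and let $P_-$ be the projection onto the span of the first $p-1$ columns of $W$. The Schur complement formula gives $D=y'\Lambda(\mathrm{Id}-P_-)\Lambda y$, and $y$ is independent of $P_-$. By (3) and $\mathbf E\|g\|^{-2}=1/(p-2)$,
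$$(p-2)\,\mathbf ER=\mathbf ED=\mathbf E\operatorname{tr}\big[\Lambda^2(\mathrm{Id}-P_-)\big]\le n\tau_{\max}. \tag{6}$$
As $P-P_-$ is a projection of rank one, $\operatorname{tr}[\Lambda^2(P-P_-)]\le\tau_{\max}$. With (5), this yields
$$(p-2)\,\mathbf ER\le\mathbf E[R\phi(R)]+\tau_{\max}. \tag{7}$$

• *Combining the two.* All these expectations are finite, by (6) and $\phi\le n$. From (7) and the first inequality in (5),
$$\mathbf E\big[(R-u)(p-\phi(R))\big]=\big(p\,\mathbf ER-\mathbf E[R\phi(R)]\big)-u\big(p-\mathbf E\phi(R)\big)\le2\,\mathbf ER+\tau_{\max}.$$
Now use (6). ∎

*Proof of Theorem 3.1.* By (3), $n\,v'A^{-1}v$ has the law of $n/(\|g\|^2R)$. Since $\|g\|^2/n\to\rho$ in probability, it suffices to show that $R\to r$ in probability.

• *Deterministic weights with $\tau_{\max}=o(n)$.* Fix $\varepsilon\in(0,r)$. Weak convergence gives $\phi(x)/n\to\Phi(x)$ for each $x>0$, and $\Phi$ is strictly decreasing. Hence there is $c>0$ such that, for large $n$,
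$$|u-r|<\varepsilon/2,\qquad \phi(r-\varepsilon)\ge p+cn,\qquad \phi(r+\varepsilon)\le p-cn.$$
On the event $|R-r|\ge\varepsilon$, the nonnegative variable in (4) is then at least $cn\varepsilon/2$. By Markov's inequality, this event has probability $O(\tau_{\max}/n)\to0$.

• *Arbitrary deterministic weights.* Let $J=\{i:\tau_i>\sqrt n\}$. Tightness of $(G_n)$ gives $|J|=o(n)$. Let $A^\circ$ be obtained from $A$ by setting the weights in $J$ to zero. The new weights are at most $\sqrt n$ and still have limit law $G$. Let $H$ be the orthogonal complement of $\{Y_i:i\in J\}$. Since $A^\circ\preceq A$, and the two quadratic forms agree on $H$,
$$\min\{w'A^\circ w:\ g'w=1\}\ \le\ R\ \le\ \min\{w'A^\circ w:\ g'w=1,\ w\in H\}.$$
Given $H$, the projections onto $H$ of $g$ and of the $Y_i$, $i\notin J$, are independent standard Gaussian vectors in $H$. So the two bounds are distributed as $R$ for the new weights, in dimensions $p$ and $p-|J|$ respectively. Both tend to $r$ by the first step.

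• *Random weights.* Choose $\delta_n\to0$ such that $G_n$ is within Prokhorov distance $\delta_n$ of $G$ with probability tending to one. The conditional probability of $|R-r|\ge\varepsilon$ tends to zero uniformly over such weights, for otherwise some deterministic sequence of weights would contradict the second step. ∎

### 3.2. On the forms that involve the sample mean

Let $\mathbf e\in\mathbb R^n$ be the vector of ones, and define
$$z=\frac1n\,\mathbf e'P\mathbf e,\qquad \zeta(v)=\mathbf e'WA^{-1}v .$$

**Lemma 3.3.** *For any deterministic $\Lambda$ of rank at least $p$ and any deterministic $v\ne0$,*
$$\mathbf E(z-\rho_n)^2\le\frac{2p}{n^2},\qquad \mathbf E\,\frac{\zeta(v)^2}{v'A^{-1}v}=1.$$

*Proof.* Multiply the rows of $W$ by independent uniform signs $\epsilon_1,\dots,\epsilon_n$. This preserves the law of $W$ and the value of $A$. It turns $nz$ into $\epsilon'P\epsilon$ and $\zeta(v)$ into $\epsilon'WA^{-1}v$. Given $W$, the first has mean $\operatorname{tr}P=p$ and variance $2\sum_{i\ne j}P_{ij}^2\le2\operatorname{tr}P^2=2p$. The second has second moment $\|WA^{-1}v\|^2=v'A^{-1}v$. ∎

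We now come to the main theorem. Write $\|v\|_*^2=v'\Sigma^{-1}v$ and $\kappa_n=\rho_n/(1-\rho_n)$, and recall that $\hat m=\hat\mu-\mu$.

**Theorem 3.4.** *Under Assumption A, $\hat\Sigma$ is invertible with probability tending to one, and for all deterministic vectors $v,v_1,v_2$,*
$$v_1'\hat\Sigma^{-1}v_2=\mathfrak s\,v_1'\Sigma^{-1}v_2+o_P(\|v_1\|_*\|v_2\|_*), \tag{8}$$
$$\hat m'\hat\Sigma^{-1}v=O_P(n^{-1/2}\|v\|_*), \tag{9}$$
$$\hat m'\hat\Sigma^{-1}\hat m=\kappa_n+O_P(n^{-1/2}). \tag{10}$$
*Consequently,*
$$\hat\mu'\hat\Sigma^{-1}v=\mu'\hat\Sigma^{-1}v+o_P(\|v\|_*)=\mathfrak s\,\mu'\Sigma^{-1}v+o_P\big((1+\|\mu\|_*)\|v\|_*\big), \tag{11}$$
$$\begin{aligned}\hat\mu'\hat\Sigma^{-1}\hat\mu&=\mu'\hat\Sigma^{-1}\mu+\kappa_n+2\,\frac{n-1}n\,\frac{\zeta(\Sigma^{-1/2}\mu)}{1-z}+o_P(1)\\&=\mathfrak s\,\|\mu\|_*^2+\kappa_n+o_P(1+\|\mu\|_*^2),\end{aligned} \tag{12}$$
*where $z=\rho_n+O_P(n^{-1/2})$ and $\zeta(\Sigma^{-1/2}\mu)=O_P(n^{-1/2}\|\mu\|_*)$.*

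Let us compare this with EK before proving it. Equation (8) with $v_1=v_2$ is his Theorem 4.1. Equations (11) and (12) are his Theorem 4.6, where $z$ and $\zeta(\Sigma^{-1/2}\mu)$ are written $\hat\omega'\mathcal S^{-1}\hat\omega$ and $\hat\omega'\mathcal S^{-1}\tilde\mu$.

For the second equality in (11), EK assumes $|\mu'\Sigma^{-1}v|\ge c\|\mu\pm v\|_*^2$ for both signs and some $c>0$. Averaging the two inequalities gives $|\mu'\Sigma^{-1}v|\ge2c\|\mu\|_*\|v\|_*$. Our error is then $o_P(\|v\|_*\vee|\mu'\Sigma^{-1}v|)$, which is the one he states.

*Proof.* Applying $\Sigma^{-1/2}$ to all vectors, we may assume $\Sigma=\mathrm{Id}$. Then $\hat m=W'\mathbf e/n$ and $(n-1)\hat\Sigma=A-n\hat m\hat m'$. Moreover, $z=n\,\hat m'A^{-1}\hat m$ and $\zeta(v)=n\,\hat m'A^{-1}v$.

Let $v$ be a unit vector. Lemma 3.3, applied conditionally on $\Lambda$, and Theorem 3.1 give
$$z=\rho_n+O_P(n^{-1/2}),\qquad \zeta(v)=O_P(n^{-1/2}).$$
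In particular, $z<1$ with probability tending to one. On that event $\hat\Sigma$ is invertible, and the Sherman–Morrison formula gives
$$v'\hat\Sigma^{-1}v=\frac{n-1}n\Big(n\,v'A^{-1}v+\frac{\zeta(v)^2}{1-z}\Big),$$
$$\hat m'\hat\Sigma^{-1}v=\frac{n-1}n\,\frac{\zeta(v)}{1-z},\qquad \hat m'\hat\Sigma^{-1}\hat m=\frac{n-1}n\,\frac z{1-z}.$$
These identities and Theorem 3.1 prove (9), (10), and (8) for $v_1=v_2$. The general case of (8) follows by normalizing $v_1,v_2$ and polarizing. Substituting $\hat\mu=\mu+\hat m$ gives (11) and (12). ∎

## 4. Consequences for the frontier and the weights

We return to the programs of Section 2. The only condition on $M$ is that it be invertible. Put
$$M_0=\mathfrak sM+\kappa_ne_ke_k',\qquad \beta=\frac{\kappa_n}{\mathfrak s}\,\frac{e_k'M^{-1}U}{1+(\kappa_n/\mathfrak s)\,e_k'M^{-1}e_k}.$$

**Theorem 4.1.** *Under Assumption A, $M_0^{-1/2}\hat MM_0^{-1/2}\to\mathrm{Id}_k$ in probability. Uniformly in $U\neq0$,*
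$$f_{\rm emp}=(1+o_P(1))\,U'M_0^{-1}U=\frac{1+o_P(1)}{\mathfrak s}\,\big(f_{\rm theo}-\beta\,e_k'M^{-1}U\big). \tag{13}$$
*For every deterministic vector $\gamma$,*
$$\gamma'w_{\rm emp}=\gamma'\big(w_{\rm theo}-\beta\,\Sigma^{-1}VM^{-1}e_k\big)+o_P\big(\|\gamma\|_*\sqrt{f_{\rm theo}}\big). \tag{14}$$

These are the formulas of EK's Theorems 5.1 and 5.2. Because (13) is uniform, we may take the infimum over $U$ in any subset of $\mathbb R^k$. This covers inequality constraints.

*Proof.* For deterministic $x\in\mathbb R^k$ we have $\hat Vx=Vx+x_k\hat m$. By (8)–(10),
$$x'\hat Mx=\mathfrak s\,x'Mx+\kappa_nx_k^2+o_P(x'Mx+x_k^2)=(1+o_P(1))\,x'M_0x.$$
Apply this to the columns of $M_0^{-1/2}$ and their pairwise sums. As $k$ is fixed, the first claim follows. The Sherman–Morrison formula gives
$$\mathfrak sM_0^{-1}U=M^{-1}U-\beta M^{-1}e_k,$$
and (13) follows from (1).

Next, (8) and (9) give
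$$\gamma'\hat\Sigma^{-1}\hat VM_0^{-1/2}=\mathfrak s\,\gamma'\Sigma^{-1}VM_0^{-1/2}+o_P(\|\gamma\|_*).$$
The leading term has norm at most $\sqrt{\mathfrak s}\,\|\gamma\|_*$, because $\mathfrak sM\preceq M_0$. Multiply by $M_0^{1/2}\hat M^{-1}U=(\mathrm{Id}+o_P(1))M_0^{-1/2}U$, and note that $\|M_0^{-1/2}U\|^2\le f_{\rm theo}/\mathfrak s$. This gives (14). ∎

**Corollary 4.2 (Risk underestimation).** *Suppose also that $\mathbf E\lambda_i^2=1$ for all $i$. Let $f^{(E)}_{\rm emp}$ be the plug-in risk for the elliptical data, and $f^{(G)}_{\rm emp}$ that for Gaussian data with the same $\mu$ and $\Sigma$. Then*
$$f^{(E)}_{\rm emp}\le(1+o_P(1))\,f^{(G)}_{\rm emp},\qquad f^{(G)}_{\rm emp}\le(1-\rho+o_P(1))\,f_{\rm theo}.$$
*If $G\ne\delta_1$ and the smallest eigenvalue of $M$ stays bounded away from $0$, then $f^{(E)}_{\rm emp}<f^{(G)}_{\rm emp}<f_{\rm theo}$ with probability tending to one.*

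*Proof.* For each $K$, $\int(\tau\wedge K)\,dG=\lim\mathbf E\int(\tau\wedge K)\,dG_n\le1$. So $G$ has mean at most $1$. Jensen's inequality in (2) gives $1-\rho\ge1/(1+\rho\mathfrak s)$, that is, $\mathfrak s\ge1/(1-\rho)$. Equality holds exactly when $G=\delta_1$, as is the case for Gaussian data. Hence
$$M_0^{(E)}\succeq M_0^{(G)}\succeq M/(1-\rho),$$
and (13) gives the first assertion. Under the additional conditions, $M_0^{(E)}\succeq(1+c)M_0^{(G)}$ for some fixed $c>0$, which gives the second. ∎

## 5. Conclusion

The first-order behavior of the plug-in program has two sources, and each has a short explanation. The factor $\mathfrak s$ is forced by the pair of inequalities (5) and (7), which rest on the fact that deleting an observation increases $A^{-1}$. The shift $\kappa_n$ comes from sign symmetry and $\operatorname{tr}P=p$, which explains why it does not depend on the radii.

The Gaussian law of the $Y_i$ enters the main proof through rotation invariance, so the argument does not reach the more general data of El Karoui and Kösters (2011). We have also not revisited the parts of EK on the bootstrap, correlated observations and the estimation of $\mathfrak s$.
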